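\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\dot H^{s_c}}
\newcommand{\nsc}{|\nabla|^{s_c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inter-critical NLS: scattering or divergence of the critical norm]{Inter-critical NLS in three dimensions: \\ solutions scatter or their critical norm diverges}
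\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger equation on $\R^3$ with critical regularity $\frac12<s_c<1$. We prove an estimate that holds for every solution: the set of times at which the $\dot H^{s_c}$-norm is at most $A$ carries scattering size at most $\exp(A^C)$, however large the norm may be at other times. Consequently, every solution either scatters or has critical norm tending to infinity. No symmetry is assumed, and the proof does not use concentration-compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\left\{\begin{array}{l}(i\partial_t+\Delta)u=|u|^pu\\ u(0,x)=u_0(x),\end{array}\right.
\end{equation}
for $u:\R_t\times\R^3_x\to\C$ and $2<p<4$. For each $L>0$, the map
\begin{equation}\label{scaling}
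u(t,x)\mapsto L^{-\frac2p}u(L^{-2}t,L^{-1}x)
\end{equation}
sends solutions to solutions and preserves the norm of $\Hs(\R^3)$, where $s_c:=\frac32-\frac2p$. Our range of powers corresponds to $\frac12<s_c<1$. Thus the critical regularity lies strictly between the regularities of the mass and the energy, and no known conservation law controls the critical norm.

\begin{definition}[Solution]
Let $I$ be an interval. We call $u:I\times\R^3\to\C$ a \emph{solution} if $u\in C_t\Hs_x\cap L_{t,x}^{5p/2}$ on each compact subinterval of $I$ and
\[
u(t)=e^{i(t-a)\Delta}u(a)-i\int_a^te^{i(t-\tau)\Delta}(|u|^pu)(\tau)\,d\tau\quad\text{for all }a,t\in I.
\]
A solution has \emph{maximal lifespan} if it admits no proper extension.
\end{definition}

The \emph{scattering size} of $u$ on a measurable set of times $E$ is
\[
S_E(u):=\int_E\int_{\R^3}|u(t,x)|^{\frac{5p}2}\,dx\,dt.
\]
We say that $u$ \emph{scatters forward in time} if $\sup I=\infty$ and $e^{-it\Delta}u(t)$ converges in $\Hs$ as $t\to\infty$.

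In the mass- and energy-critical cases the critical norm is controlled by a conserved quantity, and all solutions scatter; see \cite{CKSTT:gwp, Dodson} for three dimensions. At other regularities, work on large data in the critical space has mostly addressed the following statement, in which the missing bound is assumed; see \cite{KV, Murphy}.

\begin{conjecture}\label{conj}
If $u$ is a maximal-lifespan solution with $\sup_{t\in I}\|u(t)\|_{\Hs}\le A$, then $u$ is global and $S_\R(u)\le C(A)$.
\end{conjecture}

In three dimensions, Kenig--Merle \cite{KM} proved this for $s_c=\frac12$. Murphy \cite{Murphy} treated $\frac12\le s_c\le\frac34$, along with a range of cases in dimensions four and five. The range $\frac34<s_c<1$ was handled by Murphy \cite{Murphy:radial} for radial solutions, and recently by Liu--Xu \cite{LX} in general. These proofs extract a minimal counterexample. They use the bound on the critical norm throughout the lifespan, and they give no explicit function $C(A)$.

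Without the a priori bound, less is known. For the cubic equation, Su--Zhao \cite{SZ} proved scattering for data in $H^s$ with $s>\frac12$, and Chen--Shen--Su--Wu--Zhao \cite{CSSWZ} proved it for radial data in $\dot H^{1/2}$. For $2<p<4$ there are unconditional results at regularities above $s_c$ (see \cite{MMSZ}), but we know of none for large data in $\Hs$.

Conjecture~\ref{conj} says only that the critical norm of a non-scattering solution is \emph{unbounded}. It leaves room for a solution whose norm makes larger and larger excursions but keeps returning to a fixed level. For the Navier--Stokes equations, Seregin \cite{Seregin} excluded this behavior, strengthening the theorem of Escauriaza--Seregin--\v Sver\'ak \cite{ESS}. For radial wave equations it was excluded by Duyckaerts--Roy \cite{DR} and Duyckaerts--Yang \cite{DY}. The tools of those papers (parabolic regularity in the first case, finite speed of propagation and channels of energy in the second) are not available for \eqref{nls}. Moreover, since $s_c<1$, a bound in $\Hs$ at one time does not control the energy, even locally, during the subsequent excursion.

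Our main result is an estimate for arbitrary solutions, in which the critical norm enters only at the times where the solution is being measured.

\begin{theorem}\label{main}
Let $2<p<4$. There exists $C=C(p)$ with the following property. Let $u:I\times\R^3\to\C$ be any solution to \eqref{nls}, let $A\ge2$, and set
\[
\G_A:=\{t\in I:\|u(t)\|_{\Hs(\R^3)}\le A\}.
\]
Then for every compact interval $I_0\subset I$, the set $\G_A\cap I_0$ can be covered by at most $\exp(A^C)$ intervals $J\subset I_0$ with $S_J(u)\le1$. In particular,
\begin{equation}\label{main bound}
\int_{\G_A}\int_{\R^3}|u(t,x)|^{\frac{5p}2}\,dx\,dt\le\exp(A^C).
\end{equation}
\end{theorem}

The first consequence is a dichotomy for all data in the critical space.

\begin{corollary}[Scattering or divergence]\label{dichotomy}
Let $2<p<4$ and let $u:I\times\R^3\to\C$ be a maximal-lifespan solution to \eqref{nls}. Then either $u$ scatters forward in time, or
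\[
\lim_{t\uparrow\sup I}\|u(t)\|_{\Hs(\R^3)}=\infty.
\]
The same holds backward in time.
\end{corollary}

Thus a bound along a single sequence of times is enough to imply scattering. Second, taking $\G_A=I$ gives Conjecture~\ref{conj} for all $\frac12<s_c<1$ with $C(A)=\exp(A^C)$ for $A\geq 2$. This recovers the theorem of \cite{LX} and the three-dimensional cases $s_c>\frac12$ of \cite{Murphy} by a different method, with an explicit bound. Third, summing \eqref{main bound} over integers $A$ shows that every solution obeys the scale-invariant inequality
\[
\int_I\exp\Big(-\big(2+\|u(t)\|_{\Hs}\big)^{C'}\Big)\,\|u(t)\|_{L^{5p/2}_x}^{5p/2}\,dt\le C',\qquad C'=C'(p).
\]

We expect that the second alternative in Corollary~\ref{dichotomy} never occurs, but we do not prove this. Unconditional scattering in $\Hs$ remains open for these equations.

We will use the following local theory, which builds on Cazenave--Weissler \cite{CW}. It is contained in \cite[Theorems 1.4 and 3.4]{Murphy}.

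\begin{theorem}[Local well-posedness]\label{lwp}
Let $2<p<4$. Each $u_0\in\Hs(\R^3)$ gives rise to a unique maximal-lifespan solution $u:I\times\R^3\to\C$, and $I$ is open. Furthermore:

$\bullet$ If $S_{[a,\sup I)}(u)<\infty$ for some $a\in I$, then $u$ scatters forward in time. The same holds backward in time.

$\bullet$ If $J\subset I$ is a compact interval, then $\nsc u\in L_t^2L_x^6(J\times\R^3)$.

$\bullet$ If $a\in J$ and $f_k\to u(a)$ in $\Hs$, then for large $k$ the solution $u^k$ with $u^k(a)=f_k$ exists on $J$, and $\nsc(u^k-u)\to0$ in $(L_t^\infty L_x^2\cap L_t^2L_x^6)(J\times\R^3)$.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}}
Call a time \emph{good} if it belongs to $\G_A$. The task is to carry information from one good time to another, across an interval on which we have no bound for the critical norm.

Let $a$ and $b$ be good times. Suppose that the free evolution of the frequencies $\lesssim N$ of $u(a)$ is small between $a$ and $b$. These frequencies then generate a nonlinear solution $v$ that we control, and $h:=u-v$ has finite mass. Splittings of this kind go back to Calder\'on \cite{Calderon} and Bourgain \cite{Bourgain}, and one is used in \cite{CSSWZ}. Unlike in those works, we make no use of the energy of $h$, which may be infinite.

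In Section~\ref{morawetz} we prove Morawetz inequalities for $h$ whose boundary terms involve $\|h\|_{\dot H^{1/2}}$ only at the two endpoints. We combine three inequalities.

$\bullet$ The Lin--Strauss inequality \cite{LS} shows that the Morawetz action about each point is almost increasing. It is therefore bounded at \emph{all} intermediate times by its values at the endpoints. This replaces the a priori bound in the estimate of the mass error terms.

$\bullet$ The interaction Morawetz inequality \cite{CKSTT} controls $h$ in $L^4_{t,x}$.

$\bullet$ A bilinear virial inequality between $h$ and a free wave, in the spirit of Planchon--Vega \cite{PV}, controls the potential energy of $h$ where that wave is large. With the $L^4_{t,x}$ bound, it handles the error term $\iint|v||h|^{p+1}$ for all $p<4$. This is the type of term responsible for the restriction $s_c\le\frac34$ in \cite{Murphy}.

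In Section~\ref{longtime} we close these estimates. A continuity argument in time is not possible, because the boundary terms are only controlled at good times. We run a continuity argument in the frequency cutoff instead. The outcome, Proposition~\ref{key}, has two parts: a gap in the frequency distribution of $u(a)$ at $N$ forces a gap for $u(b)$, and $[a,b]$ splits into $A^{O(1)}$ pieces on which the hypothesis holds at a higher frequency.

In Section~\ref{counting} we iterate this subdivision, which arranges the good times in a tree. At each generation there is a new frequency at which $u(t)$ has size at least $A^{-O(1)}$, for \emph{every} good time $t$ in the current piece. A function with critical norm at most $A$ has at most $A^{O(1)}$ such frequencies, and this bounds the depth of the tree. Counting scales against a critical norm is also the basis of the quantitative Navier--Stokes results of Tao \cite{Tao} and Barker--Prange \cite{BP}.

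\section{Notation and useful lemmas}

\subsection{Some notation}
Throughout, $2<p<4$ is fixed. The constants $c,C,C_0,\dots$ and the implicit constants in $\lesssim$ depend only on $p$, unless a subscript indicates otherwise. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and $\langle K\rangle=(1+K^2)^{1/2}$. We set
\[
F(z):=|z|^pz,\qquad G(z):=\tfrac1{p+2}|z|^{p+2},\qquad \sigma:=\tfrac{1+s_c}2\in(s_c,1).
\]
With respect to the inner product $\Re(z\bar w)$ on $\C=\R^2$, the map $F$ is the gradient of $G$, so its differential $DF$ is symmetric. We regard $\Hs(\R^3)$ as a subspace of $L^{3p/2}(\R^3)$. Note that $2<p+1<\frac{3p}2$.

Smallness will be measured in the norm
\[
\|g\|_{X(I)}:=\|g\|_{L_t^pL_x^\infty(I\times\R^3)},
\]
which is invariant under \eqref{scaling}. By H\"older and Sobolev embedding,
\begin{equation}\label{S by X}
S_I(g)\lesssim\|g\|_{X(I)}^p\|g\|_{L_t^\infty\Hs_x}^{3p/2}.
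\end{equation}

\subsection{Basic harmonic analysis}
Fix a smooth, radially nonincreasing function $\varphi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge\frac{11}{10}$. For $N>0$, let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. Sums and suprema over frequencies are taken over $2^\Z$. We use Bernstein's inequalities freely. Define
\[
\|f\|_B:=\sup_N\|P_Nf\|_{\Hs},\qquad \gamma_N(f):=N^{s_c-\sigma}\|P_{\le N}f\|_{\dot H^\sigma}+N^{s_c}\|P_{>N}f\|_2.
\]
The quantity $\gamma_N(f)$ is a frequency envelope for $f$. Since $0<s_c<\sigma$, Plancherel gives
\begin{equation}\label{envelope}
\sum_N\gamma_N(f)^2\lesssim\|f\|_{\Hs}^2,
\end{equation}
and $\gamma_N(f)\lesssim\|f\|_{\Hs}$ for every $N>0$.

\begin{lemma}[Nonlinear estimates]\label{nonlinear}
For $f\in\Hs\cap L^\infty$ and $r\in\{s_c,\sigma,3\}$,
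\[
\|F(f)\|_{\dot H^r}\lesssim\|f\|_\infty^p\|f\|_{\dot H^r}\quad\text{and}\quad\|F(f)\|_2\lesssim\|f\|_\infty^{1+\frac p4}\|f\|_{\Hs}^{\frac{3p}4}.
\]
\end{lemma}

\begin{proof}
For $r<1$, use the characterization of $\dot H^r$ by finite differences. For $r=3$, note that $F\in C^3$ because $p>2$, and that
\[
|\nabla^3F(f)|\lesssim|f|^p|\nabla^3f|+|f|^{p-1}|\nabla f||\nabla^2f|+|f|^{p-2}|\nabla f|^3.
\]
The claim then follows from the Gagliardo--Nirenberg inequalities $\|\nabla^kf\|_{6/k}\lesssim\|f\|_\infty^{1-k/3}\|f\|_{\dot H^3}^{k/3}$, $k=1,2$. The last estimate follows from H\"older and Sobolev embedding.
\end{proof}

\subsection{Strichartz estimates}
We need only the endpoint estimate $\|e^{it\Delta}f\|_{L_t^2L_x^6}\lesssim\|f\|_2$ of Keel--Tao \cite{KT}, through the following lemma.

\begin{lemma}[Estimates in $X$]\label{X lemma}
For any interval $I$ and any $a\in I$,
\begin{align}
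\|g\|_{X(I)}&\lesssim\big\|\nsc g\big\|_{L_t^2L_x^6}^{\frac2p}\sup_{t\in I}\|g(t)\|_B^{1-\frac2p},\label{X1}\\
\|e^{it\Delta}f\|_{X(\R)}&\lesssim\|f\|_{\Hs}^{\frac2p}\|f\|_B^{1-\frac2p},\label{X2}\\
\|g\|_{X(I)}&\lesssim\|g(a)\|_{\Hs}+\|(i\partial_t+\Delta)g\|_{L_t^1\Hs_x}.\label{X3}
\end{align}
\end{lemma}

\begin{proof}
At each fixed time, Bernstein gives
\[
\|P_Ng\|_\infty\lesssim\min\big\{N^{\frac2p-1}\big\|\nsc g\big\|_6,\ N^{\frac2p}\|g\|_B\big\}.
\]
As $p>2$, summing over $N$ yields $\|g\|_\infty\lesssim\|\nsc g\|_6^{2/p}\|g\|_B^{1-2/p}$, which proves \eqref{X1}. The endpoint estimate then gives \eqref{X2}. Finally, \eqref{X3} follows from \eqref{X2}, Duhamel's formula, and Minkowski's inequality.
\end{proof}

\section{Local well-posedness}

We record two supplements to Theorem~\ref{lwp}. The first constructs the solutions that we will subtract from $u$.

\begin{lemma}[Solutions that are small in $X$]\label{small}
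There exists $c_0>0$ such that the following holds. Let $I$ be a compact interval, $a\in I$, and $A\ge1$. Suppose that
\[
\|f\|_{\Hs}\le A\quad\text{and}\quad\|e^{i(t-a)\Delta}f\|_{X(I)}\le\eta\le c_0A^{-3/2}.
\]
Then the solution $v$ with $v(a)=f$ exists on $I$ and obeys $\|v\|_{X(I)}\le2\eta$ and $S_I(v)\le1$. Moreover, for each $r\in\{s_c,\sigma,3\}$ such that $f\in\dot H^r$, we have $v\in C_t\dot H^r_x$ and
\begin{equation}\label{persist}
\|v\|_{L_t^\infty\dot H_x^r}+\|F(v)\|_{L_t^1\dot H_x^r}\lesssim\|f\|_{\dot H^r}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the set of functions $v$ with
\[
v-e^{i(t-a)\Delta}f\in L_t^\infty L_x^2,\qquad\|v\|_{X(I)}\le2\eta,\qquad\|v\|_{L_t^\infty\dot H_x^r}\le2\|f\|_{\dot H^r}
\]
for the relevant values of $r$. This set is complete in the metric of $L_t^\infty L_x^2$. For $v$ in this set, Lemma~\ref{nonlinear} gives $\|F(v)\|_{L_t^1\dot H_x^r}\lesssim\eta^p\|f\|_{\dot H^r}$. It also gives $F(v)\in L_t^1L_x^2$, since $1+\frac p4<p$ and $I$ is compact. As $\eta^{p-1}A\le c_0$, estimate \eqref{X3} shows that the Duhamel map preserves the set when $c_0$ is small. The map is a contraction because
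\[
\|F(v)-F(\tilde v)\|_{L_t^1L_x^2}\lesssim\eta^p\|v-\tilde v\|_{L_t^\infty L_x^2}.
\]
The fixed point obeys \eqref{persist}, and $S_I(v)\lesssim\eta^pA^{3p/2}\le c_0^p$ by \eqref{S by X}.
\end{proof}

\begin{lemma}[Differences and approximation]\label{approx}
Let $u$ and $v$ be solutions on a compact interval $I$, and let $a\in I$.

(a) If $u(a)-v(a)\in L^2$, then $u-v\in C_tL_x^2$ and
\[
\|u-v\|_{L_t^\infty L_x^2}\le\exp\big(C\|u\|_{X(I)}^p+C\|v\|_{X(I)}^p\big)\|u(a)-v(a)\|_2<\infty.
\]

(b) There are solutions $u^k\in C_t\dot H_x^3$ on $I$ such that $u^k-u\to0$ in $C_tH_x^{s_c}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{lwp} and \eqref{X1}, both solutions belong to $X(I)$. Hence $F(u),F(v)\in L_t^1L_x^2$ by Lemma~\ref{nonlinear}, and (a) follows from Duhamel's formula and Gronwall's inequality.

For (b), take $u^k(a)=P_{\le k}u(a)$. By Theorem~\ref{lwp} and \eqref{X1}, $u^k\to u$ in $C_t\Hs_x\cap X(I)$. Part (a) then gives $u^k-u\to0$ in $C_tL_x^2$. As $u^k(I)$ is compact in $\Hs$, we can divide $I$ into finitely many intervals on which Lemma~\ref{small} applies to $u^k$. Thus $u^k\in C_t\dot H^3_x$.
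\end{proof}

\section{Morawetz inequalities for the difference of two solutions}\label{morawetz}

In this section, $u$ and $v$ are solutions on a compact interval $I$ such that
\[
v\in C_t\dot H_x^3\quad\text{and}\quad h:=u-v\in C_tL_x^2.
\]
In particular, $v$ and $\nabla v$ are bounded and $h\in C_tH_x^{s_c}$. For intervals $J\subset I$, define
\[
m:=\|h\|_{L_t^\infty L_x^2}^2,\qquad D_J:=\int_J\int_{\R^3}|h|^4\,dx\,dt.
\]
The error terms will be
\begin{align*}
\E_0&:=\int_I\int_{\R^3}|v|\big(|v|^{p-1}|h|^2+|h|^{p+1}\big)\,dx\,dt,\\
\E&:=\int_I\int_{\R^3}\big(|v|+|\nabla v|\big)\big(|v|^{p-1}|h|^2+|h|^{p+1}\big)\,dx\,dt.
\end{align*}
Finally, we set
\begin{equation}\label{Lambda}
\Lambda:=\max_{t\in\partial I}\|h(t)\|_{\dot H^{1/2}}^2+m+\E+\|v\|_{X(I)}^p\big(m+\|v\|_{L_{t,x}^\infty}^2\big).
\end{equation}
Note that derivatives of $h$ enter $\Lambda$ only at the endpoints of $I$.

\begin{proposition}[Morawetz inequalities]\label{mor}
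For any $a\in I$,
\begin{align}
m&\le\|h(a)\|_2^2+C\E_0,\label{mass}\\
D_I&\lesssim(m+\E_0)\Lambda.\label{L4}
\end{align}
Moreover, if $\phi\in L^2$ has Fourier support in $\{|\xi|\le2K\}$, then
\begin{equation}\label{bilinear}
\int_I\int_{\R^3}|e^{it\Delta}\phi|^2|h|^{p+2}\,dx\,dt\lesssim K^2\langle K\rangle\Lambda\|\phi\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
The quantities $m$, $\E_0$, $\E$, and $\Lambda$ are continuous under convergence of $h$ in $C_tH_x^{s_c}$. By Lemma~\ref{approx}(b) and Fatou's lemma, we may therefore assume that $h\in C_tH_x^3\cap C^1_tH^1_x$. This justifies the computations below, after the usual smoothing of the weight $|x|$.

\textbf{Step 1. Local conservation laws.} We have $(i\partial_t+\Delta)h=\N:=F(u)-F(v)$. Put
\[
\rho:=|h|^2,\qquad j:=2\Im(\bar h\nabla h),\qquad\Sigma_{kl}:=4\Re(\partial_kh\,\partial_l\bar h).
\]
Direct computation gives
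\[
\partial_t\rho+\div j=2\Im(\N\bar h),\qquad\partial_tj+\div\Sigma-\nabla\Delta\rho=4\Re(\N\nabla\bar h)-2\nabla\Re(\N\bar h).
\]
As in relative energy arguments (see, for example, \cite{Struwe}), we move the derivative in $\Re(\N\nabla\bar h)$ onto $v$. Let $R:=G(u)-G(v)-\Re(F(v)\bar h)$. Since $DF(v)$ is symmetric,
\[
\nabla R=\Re(\N\nabla\bar h)+\Re\big[(\N-DF(v)h)\nabla\bar v\big].
\]
Therefore
\begin{equation}\label{laws}
\partial_t\rho+\div j=q,\qquad\partial_tj+\div\Sigma-\nabla\Delta\rho+\nabla\Pi=g,
\end{equation}
where
\begin{align*}
q&:=2\Im(\N\bar h)=2(|u|^p-|v|^p)\Im(v\bar h),\\
\Pi&:=2\Re(\N\bar h)-4R,\\
g&:=-4\Re\big[(\N-DF(v)h)\nabla\bar v\big].
\end{align*}
By Taylor's theorem,
\[
|q|\lesssim|v|\big(|v|^{p-1}|h|^2+|h|^{p+1}\big),\qquad|g|\lesssim|\nabla v|\big(|v|^{p-1}|h|^2+|h|^{p+1}\big).
\]
Thus $\|q\|_{L^1_{t,x}}\lesssim\E_0$ and $\|g\|_{L^1_{t,x}}\lesssim\E$. The first of these bounds gives \eqref{mass}.

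Where $|h|\ge|v|$, we have $\Pi=\frac{2p}{p+2}|h|^{p+2}+O(|v||h|^{p+1})$. Where $|h|\lesssim|v|$, we have $|\Pi|+|h|^{p+2}\lesssim|v|^p|h|^2$. Hence
\[
\Pi\ge c|h|^{p+2}-C|v|^p\min\{|h|,|v|\}^2.
\]
Treating the regions $|x-y|\le1$ and $|x-y|>1$ separately, we find that for every $y\in\R^3$,
\begin{equation}\label{pressure}
\int\frac{\Pi(t,x)}{|x-y|}\,dx\ge c\int\frac{|h(t,x)|^{p+2}}{|x-y|}\,dx-C\|v(t)\|_\infty^p\big(m+\|v\|_{L_{t,x}^\infty}^2\big).
\end{equation}

\textbf{Step 2. The Morawetz action at intermediate times.} Let
\[
M(t,y):=\int\frac{x-y}{|x-y|}\cdot j(t,x)\,dx,
\]
and let $H(x)$ denote the Hessian of $|x|$, which is even and positive semidefinite. Recall that $\Delta|x|=2/|x|$ and $-\Delta^2|x|=8\pi\delta$. By \eqref{laws} and \eqref{pressure},
\begin{equation}\label{LS}
\partial_tM(t,y)\ge\int H(x-y):\Sigma(t,x)\,dx+8\pi\rho(t,y)+c\int\frac{|h(t,x)|^{p+2}}{|x-y|}\,dx-Ce(t),
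\end{equation}
where
\[
e(t):=\|g(t)\|_1+\|v(t)\|_\infty^p\big(m+\|v\|_{L^\infty_{t,x}}^2\big),\qquad\int_Ie(t)\,dt\lesssim\Lambda.
\]
In particular, $M(t,y)\le M(t',y)+C\Lambda$ whenever $t\le t'$. The standard inequality $|M(t,y)|\lesssim\|h(t)\|_{\dot H^{1/2}}^2$ (see \cite{CKSTT}) gives $|M(t,y)|\lesssim\Lambda$ at the two endpoints of $I$. We conclude that
\begin{equation}\label{action}
\sup_{t\in I}\sup_{y\in\R^3}|M(t,y)|\lesssim\Lambda.
\end{equation}

\textbf{Step 3. Interaction.} Let $\tilde h$ be either $h$ or $e^{it\Delta}\phi$, and define $\tilde\rho,\tilde j,\tilde\Sigma,\tilde M$ accordingly. In the first case, put $\tilde q=q$ and $\tilde e=e$. In the second case, put $\tilde q=0$ and $\tilde e=0$. In both cases $\partial_t\tilde\rho+\div\tilde j=\tilde q$, and $\tilde M$ obeys the analogue of \eqref{LS} with the potential energy term omitted. Consider
\[
\mathcal M(t):=\int\tilde\rho(t,y)M(t,y)\,dy+\int\rho(t,x)\tilde M(t,x)\,dx.
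\]
When we differentiate $\mathcal M$, the terms containing $H$ add up to
\[
\iint H(x-y):\big[\tilde\rho(y)\Sigma(x)+\rho(x)\tilde\Sigma(y)-2j(x)\otimes\tilde j(y)\big]\,dx\,dy.
\]
This is nonnegative. Indeed, for each $\omega\in\R^3$,
\[
4|\tilde h(y)|^2|\partial_\omega h(x)|^2+4|h(x)|^2|\partial_\omega\tilde h(y)|^2\ge2\big(\omega\cdot j(x)\big)\big(\omega\cdot\tilde j(y)\big).
\]
Integrating $\partial_t\mathcal M$ over $I$ and using \eqref{action}, we obtain
\begin{equation}\label{interaction}
\begin{aligned}
&\int_I\int\rho\tilde\rho\,dx\,dt+\int_I\iint\frac{\tilde\rho(t,y)|h(t,x)|^{p+2}}{|x-y|}\,dx\,dy\,dt\\
&\qquad\lesssim\big(\|\tilde\rho\|_{L_t^\infty L_x^1}+\|\tilde q\|_{L^1_{t,x}}\big)\Lambda+(m+\E_0)\|\tilde M\|_{L^\infty_{t,x}}+m\int_I\tilde e\,dt.
\end{aligned}
\end{equation}

If $\tilde h=h$, then \eqref{interaction} and \eqref{action} give \eqref{L4}.

If $\tilde h=e^{it\Delta}\phi$, then $|\tilde M|\le2\|\phi\|_2\|\nabla\phi\|_2\lesssim K\|\phi\|_2^2$. So the right-hand side of \eqref{interaction} is $\lesssim\langle K\rangle\Lambda\|\phi\|_2^2$. Moreover $\tilde h=P_{\le2K}\tilde h$, so by Cauchy--Schwarz,
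\[
|\tilde h(t,x)|^2\lesssim\int\frac{K^3\,|\tilde h(t,y)|^2}{(1+K|x-y|)^4}\,dy\le K^2\int\frac{\tilde\rho(t,y)}{|x-y|}\,dy.
\]
This proves \eqref{bilinear}.
\end{proof}

We now use Proposition~\ref{mor} to estimate the terms of degree $p+1$ in $h$. Fix $a\in I$, and for a function $\psi$ on $I\times\R^3$ define
\[
\|\psi\|_Y:=\sum_KK\langle K\rangle^{\frac12}\Big(\|P_K\psi(a)\|_2+\|(i\partial_t+\Delta)P_K\psi\|_{L_t^1L_x^2}\Big).
\]

\begin{corollary}\label{pairing}
For any interval $J\subset I$ and any $\lambda\ge1$,
\[
\int_J\int_{\R^3}|\psi||h|^{p+1}\,dx\,dt\lesssim\lambda^2\|\psi\|_{X(I)}\,m^{\frac1p}D_J^{1-\frac1p}+\lambda^{-\frac{4-p}2}\|\psi\|_Y\,\Lambda^{\frac12}D_J^{\frac12}.
\]
\end{corollary}

\begin{proof}
Since $2<p<4$, we have $0<(p+1)-(4-\frac2p)<2$. Thus $|h|^{p+1}\le\lambda^2|h|^{4-2/p}$ wherever $|h|\le\lambda$. By H\"older,
\[
\int|h|^{4-\frac2p}\,dx\le m^{\frac1p}\Big(\int|h|^4\,dx\Big)^{1-\frac1p}.
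\]
H\"older's inequality in time now bounds the contribution of this region by the first term.

Wherever $|h|>\lambda$, we have
\[
|\psi||h|^{p+1}\le\lambda^{-\frac{4-p}2}\cdot|\psi||h|^{\frac{p+2}2}\cdot|h|^2.
\]
Write each $P_K\psi$ as a superposition of free waves by Duhamel's formula. Minkowski's inequality and \eqref{bilinear} then give
\[
\big\||\psi||h|^{\frac{p+2}2}\big\|_{L^2_{t,x}(I\times\R^3)}\lesssim\Lambda^{\frac12}\|\psi\|_Y.
\]
Cauchy--Schwarz yields the second term.
\end{proof}

\section{Long-time estimates between good times}\label{longtime}

For the rest of the paper we fix $A\ge2$ and set $\eta_0:=A^{-C_0}$, where $C_0=C_0(p)$ is a large constant chosen in this section. Because $A\ge2$, any constant depending only on $p$ can be absorbed into a power of $A$.

\begin{proposition}[Long-time estimates]\label{key}
Let $u$ be a solution on a compact interval $I$. Assume that $\|u(t)\|_{\Hs}\le A$ at both endpoints of $I$, and let $a$ be either endpoint. Suppose that for some $N>0$,
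\begin{equation}\label{hyp}
\|e^{i(t-a)\Delta}P_{\le2N}u(a)\|_{X(I)}\le\eta_0.
\end{equation}

(a) We have
\[
\sup_{t\in I}N^{s_c}\|P_{>N}u(t)\|_2\lesssim A^2\gamma_N(u(a)).
\]

(b) For each $0<\eps\le1$, the interval $I$ is a union of $O((A/\eps)^{10})$ compact intervals $J$ such that
\[
\sup_{t_0\in J}\|e^{i(t-t_0)\Delta}P_{\le4N}u(t_0)\|_{X(J)}\le\eps.
\]
\end{proposition}

We begin with some preparation. For $0<L\le N$ we have $P_{\le L}=P_{\le L}P_{\le2N}$, and $P_{\le L}$ is bounded on $L^\infty$ uniformly in $L$. By \eqref{hyp} and Lemma~\ref{small}, the solution $v_L$ with
\[
v_L(a)=P_{\le L}u(a)
\]
exists on $I$, belongs to $C_t\dot H^3_x$, and obeys $\|v_L\|_{X(I)}\lesssim\eta_0$. By Lemma~\ref{approx}(a), $h_L:=u-v_L\in C_tL_x^2$.

Let $\E(L)$ denote the error $\E$ of Section~\ref{morawetz} for the pair $(u,v_L)$, computed after applying the rescaling \eqref{scaling}, which sends frequency $L$ to frequency $1$. In the original variables,
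\[
\E(L)=L^{2s_c}\int_I\int_{\R^3}\big(|v_L|+L^{-1}|\nabla v_L|\big)\big(|v_L|^{p-1}|h_L|^2+|h_L|^{p+1}\big)\,dx\,dt.
\]

\begin{lemma}[Bounds for the low-frequency solution]\label{v bounds}
Rescale so that $L=1$, and write $v=v_1$ and $\gamma=\gamma_1(u(a))\lesssim A$. Then
\begin{align}
\|v\|_{L_t^\infty\dot H_x^\sigma}+\|v\|_Y+\|\nabla v\|_Y&\lesssim\gamma,\label{vY}\\
\|v\|_{L_t^\infty\Hs_x}+\|v\|_{L^\infty_{t,x}}+\|\nabla v\|_{L^\infty_{t,x}}&\lesssim A,\label{vinf}\\
\|v\|_{X(I)}+\|\nabla v\|_{X(I)}&\lesssim(A\eta_0)^{\frac12}.\label{vX}
\end{align}
\end{lemma}

\begin{proof}
We have $\|v(a)\|_{\dot H^3}\lesssim\|v(a)\|_{\dot H^\sigma}\le\gamma$. So \eqref{persist} gives $\|v\|_{L_t^\infty\dot H_x^\sigma}\lesssim\gamma$ and
\[
\|P_Kv(a)\|_2+\|P_KF(v)\|_{L_t^1L_x^2}\lesssim\gamma\min\{K^{-\sigma},K^{-3}\}.
\]
As $\sigma<1$, the sums defining $\|v\|_Y$ and $\|\nabla v\|_Y$ converge, and \eqref{vY} follows. Estimate \eqref{vinf} follows from \eqref{persist} and the embedding $\Hs\cap\dot H^3\subset W^{1,\infty}$.

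Finally, \eqref{X3} gives $\|P_Kv\|_{X(I)}\lesssim K^{s_c-3}A\le K^{-2}A$ for $K\ge1$, while $\|P_Kv\|_{X(I)}\lesssim\eta_0$ for all $K$. Hence
\[
\|\nabla v\|_{X(I)}\lesssim\sum_K\min\{K\eta_0,K^{-1}A\}\lesssim(A\eta_0)^{\frac12}.\qedhere
\]
\end{proof}

\begin{lemma}[Continuity in frequency]\label{bootstrap}
If $C_0$ is sufficiently large, then $\E(L)\le\frac12$ for all $0<L\le N$. Moreover, after rescaling so that $L=1$, the pair $(u,v_L)$ obeys
\begin{equation}\label{crude}
m\lesssim A^2,\qquad\Lambda\lesssim A^2,\qquad D_I\lesssim A^4.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\E(L)$ is continuous on $(0,N]$. As $L'\to L$, Lemma~\ref{approx}(a) gives $v_{L'}-v_L\to0$ in $L_t^\infty L_x^2$, while \eqref{persist} keeps this difference bounded in $L_t^\infty\dot H_x^3$. By interpolation, it tends to zero in $L_t^\infty(W_x^{1,\infty}\cap L_x^{p+1})$. This proves continuity.

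Next we show that $\E(L)\to0$ as $L\to0$. Here the constants may depend on $u$ and $I$. By Lemma~\ref{approx}(a), $\|h_L\|_{L_t^\infty L_x^2}\lesssim_{u,I}L^{-s_c}$. Also, $h_L$ is bounded in $L_t^\infty L_x^{3p/2}$ uniformly in $L$. Thus for $L\le1$,
\[
\|h_L(t)\|_2^2+\|h_L(t)\|_{p+1}^{p+1}\lesssim_{u,I}L^{-2s_c}.
\]
Undoing the scaling in \eqref{vinf} gives $|v_L|+L^{-1}|\nabla v_L|\lesssim AL^{2/p}$. Hence $\E(L)\lesssim_{u,I,A}L^{2/p}\to0$.

It now suffices to show that $\E(L)\le1$ implies both \eqref{crude} and $\E(L)\le\frac12$. Rescale so that $L=1$ and drop the subscripts. Since $\|h(a)\|_2=\|P_{>1}u(a)\|_2\lesssim A$ and $\E_0\le\E\le1$, estimate \eqref{mass} gives $m\lesssim A^2$. At either endpoint of $I$, we use $s_c>\frac12$, the hypothesis on $u$, and \eqref{vinf} to find
\[
\|h(t)\|_{\dot H^{1/2}}\lesssim\|h(t)\|_2+\|u(t)\|_{\Hs}+\|v(t)\|_{\Hs}\lesssim A.
\]
Thus $\Lambda\lesssim A^2$ by \eqref{Lambda}, and then $D_I\lesssim A^4$ by \eqref{L4}. This is \eqref{crude}.

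We now apply Corollary~\ref{pairing} with $\psi=v$ and $\psi=\nabla v$. Together with Lemma~\ref{v bounds} and \eqref{crude}, it gives
\begin{align*}
\E&\le\big(\|v\|_{X(I)}+\|\nabla v\|_{X(I)}\big)\|v\|_{X(I)}^{p-1}\,m+\int_I\int_{\R^3}\big(|v|+|\nabla v|\big)|h|^{p+1}\,dx\,dt\\
&\lesssim\lambda^2(A\eta_0)^{\frac12}A^4+\lambda^{-\frac{4-p}2}A^4
\end{align*}
for any $\lambda\ge1$. Since $p<4$, we may take $\lambda$ to be a large power of $A$ so that the second term contributes at most $\frac14$. We then take $C_0$ so large that the first term contributes at most $\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Rescale so that $N=1$, and write $v=v_1$, $h=h_1$, and $\gamma=\gamma_1(u(a))$.

We start with (a). Let $\mu:=m+\E_0$. By \eqref{L4} and \eqref{crude}, $D_I\lesssim A^2\mu$. Using \eqref{mass}, Corollary~\ref{pairing} with $\psi=v$ and $\lambda=1$, and \eqref{vY}, we estimate
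\begin{align*}
\mu&\lesssim\|h(a)\|_2^2+\|v\|_{X(I)}^p\,m+\int_I\int_{\R^3}|v||h|^{p+1}\,dx\,dt\\
&\lesssim\gamma^2+\eta_0A^2\mu+\gamma A^2\mu^{\frac12}.
\end{align*}
For $C_0$ large the middle term can be absorbed, and we get $\mu\lesssim A^4\gamma^2$. Therefore
\[
\|P_{>1}u(t)\|_2\lesssim\|h(t)\|_2+\|v(t)\|_{\dot H^\sigma}\lesssim A^2\gamma\quad\text{for all }t\in I.
\]

We turn to (b). Define
\[
w(t):=e^{-it\Delta}P_{\le4}u(t),\qquad\omega(J):=\int_J\big(\|v(t)\|_\infty^p+\|h(t)\|_4^4\big)\,dt.
\]
By \eqref{vinf} and \eqref{crude}, we have $\|w(t)\|_{\Hs}\lesssim A$ for all $t\in I$, and $\omega(I)\lesssim A^4$. We claim that if $J\subset I$ is an interval with $\omega(J)\le1$, then
\begin{equation}\label{oscillation}
\|w(t_1)-w(t_0)\|_{\Hs}\lesssim A\,\omega(J)^{\frac12}\quad\text{for all }t_0,t_1\in J.
\end{equation}

To see this, write $F(u)=F(v)+\N$ in Duhamel's formula. By Lemma~\ref{nonlinear}, the term $F(v)$ contributes $O(A\,\omega(J))$. By Bernstein and duality, the contribution of $\N$ is controlled by the supremum of
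\[
\int_J\int_{\R^3}|\psi|\big(|v|^p|h|+|h|^{p+1}\big)\,dx\,dt
\]
over all $\psi=e^{it\Delta}P_{\le4}\phi$ with $\|\phi\|_2=1$. Such functions obey $\|\psi\|_{X(I)}+\|\psi\|_Y\lesssim1$. By Corollary~\ref{pairing} with $\lambda=1$ and \eqref{crude}, the integral is
\[
\lesssim A\,\omega(J)+A^{\frac2p}\omega(J)^{1-\frac1p}+A\,\omega(J)^{\frac12}\lesssim A\,\omega(J)^{\frac12}.
\]
This proves \eqref{oscillation}.

Now divide $I$ into $O(A^6\eps^{-2})$ compact intervals $J'$ with $\omega(J')\le(c\eps/A)^2$, and choose a point $t'$ in each. If $c$ is small, then \eqref{oscillation} and \eqref{X2} give
\[
\|e^{it\Delta}(w(t_0)-w(t'))\|_{X(\R)}\le\tfrac\eps2\quad\text{for all }t_0\in J'.
\]
Since $\|e^{it\Delta}w(t')\|_{X(\R)}\lesssim A$, each $J'$ can be divided further into $O((A/\eps)^p)$ compact intervals $J$ with $\|e^{it\Delta}w(t')\|_{X(J)}\le\frac\eps2$. These intervals have the required property, and there are $O((A/\eps)^{10})$ of them.
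\end{proof}

\section{The subdivision argument}\label{counting}

In this section we prove Theorem~\ref{main} and Corollary~\ref{dichotomy}. Fix a solution $u$ and set $\eta:=\eta_0/2$. We may assume that $C_0$ is large enough that $\eta_0\le c_0A^{-3/2}$, with $c_0$ as in Lemma~\ref{small}. For a nonempty compact set $E\subset\G_A$, let $I_E:=[\min E,\max E]$.

\begin{definition}[Quiet sets]
Let $N\in2^\Z$. A nonempty compact set $E\subset\G_A$ is \emph{quiet below $N$} if
\[
\|e^{i(t-a)\Delta}P_{\le N}u(a)\|_{X(I_E)}\le\eta\quad\text{for every }a\in E.
\]
\end{definition}

\begin{lemma}[One step of the subdivision]\label{step}
There is a constant $C_1=C_1(p)$ such that the following holds. If $E$ is quiet below $N$, then either $S_{I_E}(u)\le1$, or there exists a dyadic frequency $M>N$ such that

(a) $\gamma_{M/4}(u(a))\ge A^{-C_1}$ for every $a\in E$, and

(b) $E$ is a union of at most $A^{C_1}$ compact sets, each of which is quiet below $M$.
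\end{lemma}

\begin{proof}
By \eqref{X2}, we may choose $\beta=A^{-C_2}$ so that
\begin{equation}\label{beta}
\|f\|_{\Hs}\le A\ \text{ and }\ \|f\|_B\le3\beta\quad\Longrightarrow\quad\|e^{it\Delta}f\|_{X(\R)}\le\eta.
\end{equation}
We distinguish two cases.

\textbf{Case 1.} Suppose that $\|P_Mu(b)\|_{\Hs}\le\beta$ for all dyadic $M>N$ and all $b\in E$. Take $a\in E$. Then \eqref{beta} applies to $f=P_{>N}u(a)$. As $E$ is quiet below $N$, we obtain $\|e^{i(t-a)\Delta}u(a)\|_{X(I_E)}\le\eta_0$. By Lemma~\ref{small} and uniqueness, $S_{I_E}(u)\le1$.

\textbf{Case 2.} Otherwise, let $M>N$ be the smallest dyadic frequency such that
\[
\|P_Mu(b)\|_{\Hs}>\beta\quad\text{for some }b\in E,
\]
and fix such a time $b$. By the minimality of $M$, the implication \eqref{beta} applies to $f=(P_{\le M/2}-P_{\le N})u(a)$ for every $a\in E$. Hence
\begin{equation}\label{raised}
\|e^{i(t-a)\Delta}P_{\le M/2}u(a)\|_{X(I_E)}\le\eta_0\quad\text{for every }a\in E.
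\end{equation}
Thus Proposition~\ref{key} applies, at frequency $M/4$, on every interval whose endpoints lie in $E$.

Given $a\in E$, we apply part (a) of the proposition on the interval with endpoints $a$ and $b$. Since $P_M=P_MP_{>M/4}$, we find
\[
\beta<\|P_Mu(b)\|_{\Hs}\lesssim M^{s_c}\|P_{>M/4}u(b)\|_2\lesssim A^2\gamma_{M/4}(u(a)).
\]
This proves (a) for $C_1$ large.

Next, we apply part (b) of the proposition on $I_E$ with $\eps=\eta$. It produces $O((A/\eta)^{10})$ compact intervals $J$ covering $I_E$. Each nonempty set $E\cap J$ is compact and quiet below $M$. This proves (b) for $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $E_0:=\G_A\cap I_0$ is nonempty. It is compact because $u\in C_t\Hs_x$. For $a\in E_0$, Bernstein gives
\[
\|e^{i(t-a)\Delta}P_{\le N}u(a)\|_{X(I_0)}\lesssim|I_0|^{\frac1p}N^{\frac2p}A.
\]
So $E_0$ is quiet below some sufficiently small $N_0\in2^\Z$.

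We build a tree of pairs $(E,N)$ with $E$ quiet below $N$, starting from the root $(E_0,N_0)$. If $S_{I_E}(u)\le1$, we declare $(E,N)$ a leaf. Otherwise, its children are the pairs $(E',M)$ provided by Lemma~\ref{step}(b). Each node has at most $A^{C_1}$ children.

Consider a branch $(E_0,N_0),\dots,(E_k,N_k)$ of the tree. Then
\[
E_0\supset E_1\supset\dots\supset E_k\quad\text{and}\quad N_0<N_1<\dots<N_k.
\]
Pick any $a\in E_k$. Since $a\in E_{l-1}$ for $1\le l\le k$, Lemma~\ref{step}(a) gives $\gamma_{N_l/4}(u(a))\ge A^{-C_1}$ for each such $l$. Since $a$ is a good time, \eqref{envelope} yields
\[
kA^{-2C_1}\le\sum_N\gamma_N(u(a))^2\lesssim A^2.
\]
Thus the tree has depth $O(A^{2+2C_1})$. The number of leaves is therefore at most
\[
\exp\big(O(A^{2+2C_1})\,C_1\log A\big)\le\exp(A^C).
\]
The intervals $I_E$ associated to the leaves lie in $I_0$, cover $E_0$, and satisfy $S_{I_E}(u)\le1$. This is the first assertion of the theorem. Letting $I_0$ increase to $I$ gives \eqref{main bound}.
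\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Suppose that $u$ does not scatter forward in time. By Theorem~\ref{lwp}, $S_{[a,\sup I)}(u)=\infty$ for every $a\in I$. If $\|u(t)\|_{\Hs}$ does not tend to infinity as $t\uparrow\sup I$, then there exist $A\ge2$ and times $t_n\uparrow\sup I$ in $\G_A$. After passing to a subsequence, we may assume that $S_{[t_n,t_{n+1}]}(u)>1$ for all $n$. An interval on which the scattering size is at most $1$ then contains at most one of the times $t_n$. Applying Theorem~\ref{main} with $I_0=[t_1,t_n]$ and $n>\exp(A^C)$, we reach a contradiction. The statement for negative times follows by time reversal.
\end{proof}

\begin{remark}
The restriction $p>2$ is used to make $L_t^pL_x^\infty$ a Strichartz norm, and to control the Morawetz action at good times. The restriction $p<4$ is used in Corollary~\ref{pairing} and in summing over low frequencies in \eqref{vY}. Our exponent $C(p)$ grows without bound as $p$ approaches either endpoint. Note also that Theorem~\ref{main} does not bound the scattering size \emph{between} two good times. Such a bound is not needed in the proof, and we do not know whether it holds.
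\end{remark}

\end{document}
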